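\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Poset Ramsey number $R(\cN,Q_n)$ via maximal chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For posets $P$ and $Q$, the poset Ramsey number $R(P,Q)$ is the smallest dimension of a Boolean lattice in which every blue/red coloring has a blue induced copy of $P$ or a red induced copy of $Q$. Let $\cN$ be the N-shaped poset on four elements and let $Q_n$ be the Boolean lattice of dimension $n$. Axenovich and Winter proved that $R(\cN,Q_n)-n$ lies between $n/(15\log n)$ and $(1+o(1))n/\log n$.

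We give a short, self-contained proof of this theorem. The upper bound comes from one observation: an $\cN$-free family of subsets of an $N$-element set has at most $2^N$ maximal chains. Our proof of the lower bound also improves the constant $1/15$ to $1-o(1)$, so that $R(\cN,Q_n)=n+(1+o(1))n/\log n$.
\end{abstract}

\section{Introduction}

A \textit{poset} is a set with a reflexive, antisymmetric and transitive relation $\le$. We call its elements \textit{vertices}, and write $A\parallel B$ if the vertices $A$ and $B$ are incomparable. The subsets of a finite set $\cZ$, ordered by inclusion, form the \textit{Boolean lattice} $\QQ(\cZ)$. If only the \textit{dimension} $n=|\cZ|$ matters, we denote it by $Q_n$. An \textit{embedding} of one poset into another is a map $\psi$ such that $A\le B$ if and only if $\psi(A)\le\psi(B)$. The image of an embedding of $P$ is a \textit{copy} of $P$, so copies are always induced.

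Three small posets appear in this paper. The poset $\cN$ has vertices $A,B,C,D$ with
$$A<C,\quad B<C,\quad B<D,\qquad A\parallel B,\quad A\parallel D,\quad C\parallel D.$$
Its vertices $A,B,C$ form the poset $\Lambda$, and its vertices $B,C,D$ form the poset $\cV$.

Axenovich and Walzer \cite{AW} defined the \textit{poset Ramsey number} $R(P,Q)$ as the least $N$ such that, whenever each vertex of $Q_N$ is colored blue or red, some copy of $P$ is entirely blue or some copy of $Q$ is entirely red. In the diagonal case it is known that $R(Q_n,Q_n)$ is $\Omega((n/\log n)^{3/2})$ and $O(n^2)$, see Gajdzica, Hodor and Micek \cite{GHM} and \cite{AW}, respectively. All logarithms here are to base $2$.

Our subject is the off-diagonal case $R(P,Q_n)$, with $P$ fixed and $n$ growing. Gr\'osz, Methuku and Tompkins \cite{GMT} proved that $R(Q_2,Q_n)\le n+(2+o(1))n/\log n$. They showed that a coloring of $Q_{n+k}$ without a red $Q_n$ has $k!$ blue chains of a special form, and applied the pigeonhole principle to the ends of these chains. Winter \cite{QnK,QnA} extended this method to complete multipartite posets and subdivided diamonds. Axenovich and Winter showed that a term of order $n/\log n$ is unavoidable as soon as $P$ contains $\Lambda$ or $\cV$.

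\begin{theorem}[Axenovich--Winter \cite{QnV}]\label{thm:QnV}
For sufficiently large $n$,
$$n+\frac{n}{15\log n}\le R(\Lambda,Q_n)\le n+\frac{(1+o(1))n}{\log n}.$$
\end{theorem}

In a later paper they obtained the same bounds for $\cN$, see also Chapter~3 of Winter's thesis \cite{Thesis}.

\begin{theorem}[Axenovich--Winter \cite{QnN}]\label{thm:QnN}
For sufficiently large $n$,
$$n+\frac{n}{15\log n}\le R(\cN,Q_n)\le n+\frac{(1+o(1))n}{\log n}.$$
\end{theorem}

The lower bound in Theorem \ref{thm:QnN} is quoted there from Theorem \ref{thm:QnV}. For the upper bound, Axenovich and Winter introduce \textit{blockers}, characterize them by homomorphisms, and decompose critical $\cN$-free blockers recursively using the series-parallel structure of $\cN$-free posets. They then extract a large antichain from the decomposition.

We show that none of this structure is needed. The $k!$ blue chains of Gr\'osz, Methuku and Tompkins already suffice, because an $\cN$-free family has few maximal chains (Lemma \ref{lem:count}). The whole proof of the upper bound consists of Lemma \ref{lem:chain}, Lemma \ref{lem:count} and Section \ref{sec:upper}. We also give a short proof of the lower bound, in a form that matches the upper bound. This yields the following strengthening of Theorem \ref{thm:QnN}.

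\begin{theorem}\label{thm:main}
As $n\to\infty$,
$$R(\cN,Q_n)=n+\frac{(1+o(1))n}{\log n}.$$
Moreover, $R(\cN,Q_n)\ge n+\frac{n}{15\log n}$ for every $n\ge2$.
\end{theorem}

Section \ref{sec:tools} contains two known lemmas, each with its proof. In Section \ref{sec:chains} we count maximal chains, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}.

\section{Definitions and tools}\label{sec:tools}

A poset is \textit{$P$-free} if it has no copy of $P$. A \textit{chain} in a poset $\cF$ is a set of pairwise comparable vertices. It is \textit{maximal} if no larger chain in $\cF$ contains it. We write $[n]=\{1,\dots,n\}$.

Throughout, $\cZ$ is a set of size $N=n+k$, where $n,k\ge1$. We consider partitions $\cZ=\cX\cup\cY$ with $|\cX|=n$ and $|\cY|=k$.

The first tool is the Chain Lemma of \cite{GMT}, in the formulation of \cite{QnV}. It is used for the upper bound.

\begin{lemma}[Gr\'osz--Methuku--Tompkins \cite{GMT}]\label{lem:chain}
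Let $\QQ(\cX\cup\cY)$ be colored blue and red with no red copy of $Q_n$. Let $(y_1,\dots,y_k)$ be an ordering of $\cY$, and put $Y_i=\{y_1,\dots,y_i\}$ for $0\le i\le k$. Then there are sets $X_0\subseteq\dots\subseteq X_k\subseteq\cX$ such that every $X_i\cup Y_i$ is blue.
\end{lemma}

\begin{proof}
Suppose not. For $X\subseteq\cX$, let $\ell(X)$ be the largest $\ell\ge0$ for which there are $X_0\subseteq\dots\subseteq X_{\ell-1}\subseteq X$ with $X_i\cup Y_i$ blue for all $i<\ell$. By assumption $\ell(X)\le k$. The vertex $X\cup Y_{\ell(X)}$ is red, as otherwise we could append $X$ to the sequence. Since $X\subseteq X'$ implies $\ell(X)\le\ell(X')$, the map $X\mapsto X\cup Y_{\ell(X)}$ is an embedding of $\QQ(\cX)$ with red image, a contradiction.
\end{proof}

The second tool is used only for the lower bound.

\begin{lemma}[Axenovich--Walzer \cite{AW}]\label{lem:embed}
For every copy of $Q_n$ in $\QQ(\cZ)$ there is an $n$-element set $\cX\subseteq\cZ$ and an embedding $\psi$ of $\QQ(\cX)$ onto this copy such that $\psi(X)\cap\cX=X$ for all $X\subseteq\cX$.
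\end{lemma}

\begin{proof}
Let $f$ be an embedding of $\QQ([n])$ onto the copy. For each $i\in[n]$ choose $x_i\in f(\{i\})\setminus f([n]\setminus\{i\})$. Then $x_i\in f(I)$ if and only if $i\in I$; in particular, the $x_i$ are distinct. Take $\cX=\{x_1,\dots,x_n\}$ and $\psi(\{x_i: i\in I\})=f(I)$.
\end{proof}

\section{Maximal chains in $\cN$-free posets}\label{sec:chains}

\textbf{The idea.} We encode each maximal chain by a single subset of the ground set. Let $\cF\subseteq\QQ(\cZ)$ and $F\in\cF$. An element $z\in F$ is \textit{new in $F$} if no vertex of $\cF$ strictly below $F$ contains $z$. Note that this refers to all of $\cF$, not to a particular chain. For a chain $\cK$ in $\cF$, let
$$W(\cK)=\{z\in\cZ:\ z\text{ is new in some vertex of }\cK\}.$$

Labeling a vertex by its new elements is common in work on bit-vector encodings of posets, see e.g.\ \cite{HNRT}. The second half of the next proof is a form of a standard fact about $\cN$-free posets, namely that two vertices covering a common vertex have the same vertices strictly below them; compare Grillet \cite{Grillet}. We are not aware of an earlier appearance of the lemma itself.

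\begin{lemma}\label{lem:count}
Let $\cF\subseteq\QQ(\cZ)$ be $\cN$-free. If $\cK$ and $\cL$ are distinct maximal chains in $\cF$, then $W(\cK)\not\subseteq W(\cL)$. In particular, $\cF$ has at most $2^{|\cZ|}$ maximal chains.
\end{lemma}

\begin{proof}
Let $C$ be the smallest vertex of $\cK\setminus\cL$, and let $D$ be the largest vertex of $\cL$ that is incomparable to $C$. They exist because $\cK$ and $\cL$ are maximal. Pick $z\in C\setminus D$. We show that $z\in W(\cK)\setminus W(\cL)$.

The vertices of $\cL$ up to and including $D$ do not contain $z$. Every later vertex of $\cL$ is comparable to $C$ and contains $D$, so it lies strictly above $C$. Hence $z$ is not new in any vertex of $\cL$, that is, $z\notin W(\cL)$.

Suppose that $z$ is not new in $C$, say $z\in A\subsetneq C$ with $A\in\cF$. As $\cK$ is maximal, $C$ is not its smallest vertex. Let $B$ be the predecessor of $C$ in $\cK$. By the choice of $C$ we have $B\in\cL$, and so $B\subsetneq D$, because $D\subseteq B$ would give $D\subseteq C$. Now $z$ shows that $A\not\subseteq D$ and $A\not\subseteq B$. Further, $D\not\subseteq A$ since $D\not\subseteq C$, and $B\not\subseteq A$ since otherwise $A$ could be inserted into $\cK$ between $B$ and $C$. Thus $A,B,C,D$ form a copy of $\cN$, a contradiction. So $z$ is new in $C$, and $z\in W(\cK)$.
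\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The upper bound}\label{sec:upper}

Suppose that $\QQ(\cX\cup\cY)$ is colored with no red copy of $Q_n$ and no blue copy of $\cN$, and let $\cF$ be the poset of blue vertices. For each ordering of $\cY$, extend the chain given by Lemma \ref{lem:chain} to a maximal chain in $\cF$. Two different orderings have different initial segments $Y_i\ne Y_i'$ for some $i$. These sets have the same size, so the corresponding blue vertices are incomparable and cannot lie in one chain. Hence $\cF$ has at least $k!$ maximal chains, and Lemma \ref{lem:count} gives
$$k!\le 2^{n+k}.$$
As $k!\ge(k/e)^k$, it follows that $k\log\frac{k}{2e}\le n$. For fixed $\epsilon>0$ and $k=\lceil(1+\epsilon)n/\log n\rceil$, the left-hand side equals $(1+\epsilon-o(1))n$. So for large $n$ there is no such coloring, and $R(\cN,Q_n)\le n+\lceil(1+\epsilon)n/\log n\rceil$. \qed

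\subsection{The lower bound}\label{sec:lower}

We follow the plan of Axenovich and Winter \cite{QnV}. For each $k$-element set $\cY$ we color blue a tree indexed by the ordered subsets of $\cY$, which they call a \textit{shrub}, and a random choice keeps different trees incomparable. Building a tree from disjoint blocks that each carry an antichain is also their idea. The constant improves because we separate the trees using only $o(n)$ elements of the ground set.

\begin{proposition}\label{prop:lower}
For positive integers $n$ and $k$, let $m=\lceil\log n\rceil$ and $t=\big\lceil\log\binom{n+k}{k}\big\rceil$. If
\begin{equation}\label{eq:room}
km+2k+5t\le n,
\end{equation}
then $R(\Lambda,Q_n)>n+k$.
\end{proposition}

\begin{proof}
Fix $T\subseteq\cZ$ with $|T|=2k+5t$. For each $k$-element set $\cY\subseteq\cZ$ we want a set $T_\cY\subseteq T\setminus\cY$ such that
\begin{equation}\label{eq:tags}
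T_\cY\not\subseteq T_{\cY'}\cup\cY'\quad\text{whenever }\cY\ne\cY'.
\end{equation}
Choose these sets independently and uniformly at random. For $\cY\ne\cY'$, the set $T\setminus(\cY\cup\cY')$ has at least $5t$ elements, and each of them independently lies in $T_\cY\setminus T_{\cY'}$ with probability $1/4$. So \eqref{eq:tags} fails for this pair with probability at most $(3/4)^{5t}\le4^{-t}$. There are fewer than $4^t$ ordered pairs, so some choice satisfies \eqref{eq:tags}.

Next, for each $\cY$, use \eqref{eq:room} to choose disjoint $m$-element sets $M_1,\dots,M_k$ in $\cZ\setminus(T\cup\cY)$. By \eqref{eq:room} we also have $m\ge2$ and $\binom{m}{\lfloor m/2\rfloor}\ge 2^m/m\ge n/m\ge k$. So each $M_i$ has distinct $\lfloor m/2\rfloor$-element subsets $M_i(y)$, $y\in\cY$. For a sequence $S=(y_1,\dots,y_j)$ of distinct elements of $\cY$, where $0\le j\le k$, let
$$F_\cY(S)=T_\cY\cup\{y_1,\dots,y_j\}\cup M_1(y_1)\cup\dots\cup M_j(y_j).$$
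Color all vertices $F_\cY(S)$ blue, for all $\cY$ and $S$, and color the rest of $\QQ(\cZ)$ red.

\medskip
\noindent\textbf{Claim 1.} There is no blue copy of $\Lambda$.

\noindent\textit{Proof of Claim 1.} Let $F_\cY(S)\subseteq F_{\cY'}(S')$, where $S=(y_1,\dots,y_j)$. Intersecting with $T$ and using \eqref{eq:tags}, we get $\cY=\cY'$. Intersecting with $M_i$ for $i\in[j]$, we see that $S'$ has an $i$th entry and that this entry is $y_i$. So $S$ is a prefix of $S'$. Therefore the blue vertices below any blue vertex form a chain.

\medskip
\noindent\textbf{Claim 2.} There is no red copy of $Q_n$.

\noindent\textit{Proof of Claim 2.} Suppose there is one. Take $\cX$ and $\psi$ from Lemma \ref{lem:embed}, and let $\cY=\cZ\setminus\cX$. Let $S$ be a longest sequence for which $F=F_\cY(S)$ satisfies $F\subseteq\psi(F\cap\cX)$. The empty sequence has this property, since $T_\cY\subseteq\cX$. The vertex $F$ is blue and $\psi(F\cap\cX)$ is red, and the two agree on $\cX$. So $\psi(F\cap\cX)$ contains some $y\in\cY\setminus F$. Append $y$ to $S$, and let $F'\supseteq F$ be the resulting blue vertex. Then
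$$F'\cap\cY=(F\cap\cY)\cup\{y\}\subseteq\psi(F\cap\cX)\subseteq\psi(F'\cap\cX),$$
and also $F'\cap\cX\subseteq\psi(F'\cap\cX)$. Hence $F'\subseteq\psi(F'\cap\cX)$, contrary to the choice of $S$.
\end{proof}

Since $\cN$ contains $\Lambda$, we have $R(\cN,Q_n)\ge R(\Lambda,Q_n)$, and it remains to choose $k$. Fix $0<\epsilon<1$ and let $k=\lfloor(1-\epsilon)n/\log n\rfloor$. Then $km+2k\le(1-\epsilon+o(1))n$ and
$$t\le k\log\frac{e(n+k)}{k}+1=O(k\log\log n)=o(n).$$
So \eqref{eq:room} holds for large $n$, and $R(\Lambda,Q_n)\ge n+(1-\epsilon)n/\log n$. Together with Section \ref{sec:upper}, this proves the first statement of Theorem \ref{thm:main}.

For the second statement, let $n\ge2$ and $k=\lfloor n/(15\log n)\rfloor$. It suffices to show that $R(\Lambda,Q_n)>n+k$. If $k=0$, color exactly one vertex of $Q_n$ blue. If $k\ge1$, then $n\ge15$, and $\binom{n+k}{k}\le(n+1)^k$ gives $t\le k(m+1)$. Thus
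$$km+2k+5t\le k(6m+7)\le k(6\log n+13)\le15k\log n\le n,$$
and Proposition \ref{prop:lower} applies. \qed

\section{Concluding remarks}

Lemma \ref{lem:count} shows that the sets $W(\cK)$ form an antichain. By Sperner's theorem \cite{S}, an $\cN$-free subposet of $Q_N$ therefore has at most $\binom{N}{\lfloor N/2\rfloor}$ maximal chains. A middle layer attains this bound.

The lower bound was proved for $\Lambda$, and taking complements gives it for $\cV$. Hence $R(P,Q_n)\ge n+(1-o(1))n/\log n$ for every poset $P$ containing $\Lambda$ or $\cV$. Both are subposets of $\cN$, so $R(\Lambda,Q_n)$ and $R(\cV,Q_n)$ also equal $n+(1+o(1))n/\log n$. For $P=Q_2$, the bound of \cite{GMT} now leaves the coefficient of $n/\log n$ between $1-o(1)$ and $2+o(1)$.

\end{document}
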